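\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\sm}{sm}
\DeclareMathOperator{\scf}{sc}
\DeclareMathOperator{\LM}{LM}
\DeclareMathOperator{\SM}{SM}
\DeclareMathOperator{\SC}{SC}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\amb}{amb}
\newcommand{\SPol}{\textup{S-Pol}}
\newcommand{\IS}{I^{[\Sigma]}}
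\newcommand{\M}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\Y}{\langle Y\rangle}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sL}{\mathsf{L}}

\title{Termination of signature Gröbner basis computations\\ in free algebras over rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when signature Gröbner basis computations in the mixed algebra $R[x_1,\dots,x_k]\langle y_1,\dots,y_n\rangle$ can be made to terminate. We extend the cover criterion of Hofstadler and Verron from principal ideal domains to all commutative rings, as an equivalence, and show that for the usual orderings its infinitely many conditions can be decided with finite automata. This yields an algorithm which stops exactly when there is a finite signature basis and the syzygies have a basis made of finitely many parametrized families.

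The condition on the syzygies cannot be removed. For $n\geq2$, an algorithm that finds a finite basis whenever there is one exists if and only if $k=0$ and $R$ is von Neumann regular. In every other case, for instance in $\ZZ\langle y_1,y_2\rangle$, being a (signature) Gröbner basis is $\Pi^0_1$-complete and having a finite one is $\Sigma^0_2$-complete.
\end{abstract}

\section{Introduction}

Gröbner bases turn questions about polynomial ideals into questions about leading terms. Starting from Buchberger's work over fields~\cite{Buc65}, the theory has been carried over to coefficient rings~\cite{Mol88}, to free algebras~\cite{Ber78,Mor94}, and to free algebras over rings~\cite{Pri96,MZ98,LMA23}. A finitely generated ideal of a free algebra need not have a finite basis, so the most one can ask of an algorithm is that it stops whenever such a basis exists. Over a field, Mora's algorithm does so.

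Signature-based algorithms~\cite{Fau02,GVW16} also record how each polynomial arises from the input, and they produce a basis of the syzygies along the way. They are available for commutative polynomials over principal ideal domains (PIDs)~\cite{FV20,FV21} and for the free algebra over a field~\cite{HV22}. In the latter case, for module orderings of order type $\omega$, they stop whenever a finite signature basis exists. Hofstadler and Verron~\cite{HV23} went on to the \emph{mixed algebra} $R[X]\Y$ over a PID. Their main theorem, the cover criterion \cite[Thm.~5.3]{HV23}, is a sufficient condition for two sets to be a signature Gröbner basis and a syzygy basis. It has since been used to verify modular computations over $\mathbb{Q}$~\cite{HL26}.

The difficulty in the mixed algebra is that two leading terms can interact through a common coefficient or commutative variable, however far apart they lie in a word. Even a finite set therefore has infinitely many relevant ambiguities. The algorithm of~\cite{HV23} enumerates them and, outside the free algebra over a field, has no stopping test. The same problem arises without signatures. For $\ZZ\Y$, Levandovskyy, Metzlaff and Abou Zeid~\cite{LMA23} proposed to establish finiteness of a basis of degree $d$ by computing up to length $3d-1$.

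In this paper, we first strengthen the cover criterion. It holds over every commutative ring, needs no completeness hypothesis, and is necessary as well as sufficient (Theorem~\ref{thm:cover}). The theorem of~\cite{HV23} follows from it (Remark~\ref{rem:source}). We then prove that the criterion is \emph{decidable}, even when the syzygies are given by finitely many infinite families, which we call schemes (Theorem~\ref{thm:decide}). The resulting algorithm stops if and only if there are a finite signature basis and finitely many schemes whose instances form a syzygy basis (Theorem~\ref{thm:algo}).

One would like an algorithm that stops as soon as a finite signature basis exists. Theorem~\ref{thm:dichotomy} settles this question for every computable coefficient ring. For $|Y|\geq2$, such an algorithm exists precisely when $X=\emptyset$ and $R$ is von Neumann regular. Over a PID this leaves only the free algebra over a field. In all other cases we find the exact degree of undecidability, with and without signatures, for every computable monomial ordering. In particular, neither $3d-1$ nor any other computable length bound is sufficient over $\ZZ$. We also give a counterexample to a finiteness conjecture from~\cite{HV22}.

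The closest precedent for the negative result comes from trace rewriting. Extending work of Narendran and Otto~\cite{NO88}, Lohrey~\cite{Loh98} showed that confluence of length-reducing systems is undecidable over every trace monoid that is neither free nor free commutative. This already makes the classical Gröbner property undecidable for $X\neq\emptyset$ and degree orderings, and we owe to these papers the idea of feeding the middle word of an ambiguity to a machine. We add coefficient rings such as $\ZZ$ and $\ZZ/4\ZZ$, arbitrary monomial orderings, signatures, and the complexity of the finiteness problem.

Two restrictions on the module ordering remain. The decision procedure needs it to be \emph{automatic}, and the lower bounds with signatures need it to be \emph{tame}. Both conditions hold for the position-over-term (PoT) and degree-over-position-over-term (DoPoT) orderings of~\cite{HV23} built on a degree-lexicographic ordering. We do not know whether they can be dropped. We make no claim about practical efficiency.

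\section{The mixed algebra}

Let $R\neq0$ be a commutative ring with $1$. We call $R$ \emph{computable} if its elements can be listed and compared, its operations are effective, and linear equations over $R$ can be solved. The last condition means that one can decide whether $c=\sum z_ic_i$ has a solution, find one if so, and compute finitely many generators of the solutions for $c=0$. Examples are the finitely generated algebras over $\ZZ$ or over a computable field. The ring $R$ is \emph{von Neumann regular} if $c\in c^2R$ for all $c\in R$. The Noetherian rings with this property are the finite products of fields.

Let $X$ and $Y$ be finite sets, $[X]$ the free commutative monoid on $X$, and $\Y$ the free monoid on $Y$. The monomials of $A=R[X]\Y$ are the products $uW$ of a \emph{commutative part} $u\in[X]$ and a \emph{word part} $W\in\Y$. We fix $f_1,\dots,f_r\in A$, generating a two-sided ideal $I$. Let $\Sigma$ be the $A$-bimodule whose $R$-basis consists of the module monomials $ua\varepsilon_ib$ with $u\in[X]$, $a,b\in\Y$ and $1\leq i\leq r$. Such a monomial has word part $a\varepsilon_ib$ and index $\ind(ua\varepsilon_ib)=i$. The homomorphism $\Sigma\to A$ with $\varepsilon_i\mapsto f_i$ is written $\alpha\mapsto\overline\alpha$. A \emph{labeled polynomial} $f^{[\alpha]}$ is a pair with $f=\overline\alpha$, and $\IS$ is the bimodule of all of them. A \emph{syzygy} is an element $\gamma$ with $\overline\gamma=0$, which we identify with $0^{[\gamma]}$.

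We fix a monomial ordering $\leq$ and a module ordering $\preceq$, that is, well-orderings of the monomials of $A$ and of $\Sigma$ that are preserved by multiplication. In both, $0$ is placed below all monomials. From Section~\ref{sec:algo} on, the orderings are assumed \emph{compatible}:
\[
ua<vb\iff ua\varepsilon_i\prec vb\varepsilon_i\iff u\varepsilon_ia\prec v\varepsilon_ib .
\]
In all algorithmic statements, $R$ and the orderings are computable and the $f_i$ are nonzero.

For $p=f^{[\alpha]}$, we write $\lm(p)$ and $\lc(p)$ for the leading monomial and coefficient of $f$. The \emph{signature} of $p$, or of $\alpha$, is the leading term of $\alpha$. Its monomial is $\sm(p)$ and its coefficient is $\scf(p)$. A \emph{multiple} of $p$ is an element $uapb$ with $u\in[X]$ and $a,b\in\Y$. It has the same $\lc$ and $\scf$ as $p$. The set of multiples of elements of $S\subseteq\IS$ is denoted by $\M(S)$.

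\section{Signature Gröbner bases}

Throughout, $G$ denotes a set of labeled polynomials with nonzero polynomial parts, and $H$ a set of nonzero syzygies. Over a general ring, one reduction step has to combine several reducers, as in~\cite{Mol88,FV20}.

\begin{definition}
An element $p\in\IS$ with $\lm(p)\neq0$ is \emph{sig-reducible} by $G$ if $\lc(p)=\sum c_i\lc(q_i)$ for some $c_i\in R$ and $q_i\in\M(G)$ with $\lm(q_i)=\lm(p)$ and $\sm(q_i)\preceq\sm(p)$. Replacing $p$ by $p-\sum c_iq_i$ is a \emph{sig-reduction}.

A nonzero $\alpha\in\Sigma$ is \emph{reducible} by $S\subseteq\IS$ if $\scf(\alpha)=\sum c_i\scf(q_i)$ for some $c_i\in R$ and $q_i\in\M(S)$ with $\sm(q_i)=\sm(\alpha)$.
\end{definition}

\begin{definition}
The set $G$ is a \emph{signature Gröbner basis} if every $p\in\IS$ with $\lm(p)\neq0$ is sig-reducible by $G$. The set $H$ is a \emph{syzygy basis} if every nonzero syzygy is reducible by $H$. These bases are \emph{strong} if a single $q_i$ always suffices.
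\end{definition}

Omitting labels and signatures gives the classical notion of a (strong) Gröbner basis of $I$, and every signature basis yields a classical one. The bases of~\cite{HV23} are strong. Remarks~\ref{rem:source} and~\ref{rem:strong} explain how to recover strong bases over a PID.

Following~\cite{FV21}, a \emph{standard representation} of $p$ is an equality $p=\sum c_iq_i$ with $c_i\in R$, $q_i\in\M(G\cup H)$, $\lm(q_i)\leq\lm(p)$ and $\sm(q_i)\preceq\sm(p)$.

\begin{lemma}\label{lem:standard}
The sets $G$ and $H$ are a signature Gröbner basis and a syzygy basis if and only if every $p\in\IS$ has a standard representation.
\end{lemma}
\begin{proof}
A sig-reduction lowers $\lm(p)$ and does not raise $\sm(p)$, so finitely many of them lead to a syzygy. Reductions by $H$ then lower the signature monomial until $0$ is reached. Conversely, in a standard representation compare the coefficients of $\lm(p)$ if $\lm(p)\neq0$. If $\lm(p)=0$, all $q_i$ lie in $\M(H)$, and we compare the coefficients of $\sm(p)$.
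\end{proof}

\begin{lemma}\label{lem:finite}
If every element of some signature Gröbner basis is sig-reducible by $G$, then $G$ is a signature Gröbner basis. Hence, if a finite basis exists, every basis contains a finite one. The same holds for strong bases and for classical bases.
\end{lemma}
\begin{proof}
In $\lc(p)=\sum c_i\lc(q_i)$, replace each $\lc(q_i)$ by the expression coming from a sig-reduction of $q_i$ by $G$. For the second claim, each such reduction uses finitely many elements of $G$.
\end{proof}

\section{Ambiguities and schemes}

Over a general ring, pairs do not account for all cancellations of leading terms~\cite{Mol88,Pri96,MZ98}. We therefore allow any number of members.

\begin{definition}
An \emph{ambiguity} of $G$ is a tuple $\fa=(c_1,p_1;\dots;c_t,p_t)$ with $t\geq1$, where the \emph{members} $p_i\in\M(G)$ are distinct and have the same leading monomial $\LM(\fa)$, and the $c_i\in R$ satisfy $\sum c_i\lc(p_i)=0$. Zero coefficients are allowed. We put
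\[
\SPol(\fa)=\sum c_ip_i,\qquad \SM(\fa)=\max_i\sm(p_i),
\]
and let $\SC(\fa)$ be the coefficient of $\SM(\fa)$ in the label of $\SPol(\fa)$.

The ambiguity is \emph{simple} if $t=1$, or if $t=2$ and $\sm(p_1)\neq\sm(p_2)$. In the second case it is \emph{external} if its members are $u_1ag_1mW_2b$ and $u_2aW_1mg_2b$, where $g_i\in G$, $W_i$ is the word part of $\lm(g_i)$, $u_i\in[X]$ and $a,m,b\in\Y$.
\end{definition}

External ambiguities come in families indexed by the middle word $m$, and so do the syzygies they produce. We describe such families with a new noncommutative letter $\ast$, called a \emph{hole}.

\begin{definition}
A \emph{pattern} with $t\geq0$ holes is a module monomial over $R[X]\langle Y,\ast\rangle$ in which $\ast$ occurs $t$ times. A \emph{scheme} is an $R$-linear combination $\gamma$ of patterns with the same number $t$ of holes such that $\overline\gamma=0$ in $R[X]\langle Y,\ast\rangle$. For $\mm=(m_1,\dots,m_t)\in\Y^t$, the \emph{instance} $\gamma[\mm]$ is obtained by filling the holes of each pattern with $m_1,\dots,m_t$, from left to right.

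For a set $T$ of schemes, $[T]$ is the set of nonzero instances. A \emph{certificate} is a pair $(G,T)$ of finite sets such that $G$ is a signature Gröbner basis and $[T]$ is a syzygy basis.
\end{definition}

Filling holes commutes with $\alpha\mapsto\overline\alpha$, so instances are syzygies. Schemes without holes are just syzygies. All monomials of $\gamma[\mm]$ have length at least $\sum|m_j|$. For finite $G$ and $T$, the elements of $\M(G\cup[T])$ with a given signature monomial therefore form a finite, computable set.

\begin{example}\label{ex:schemes}
Given $g^{[\beta]}$ and $g'^{[\beta']}$, let $v$ be the greatest monomial in $[X]$ dividing both $g$ and $g'$. Their \emph{trivial scheme} is $\beta\ast(g'/v)-(g/v)\ast\beta'$. The \emph{trivial syzygies} $\beta mg'-gm\beta'$ are multiples of its instances.

Other schemes are needed already for $f_1=2y$ in $\ZZ\langle y,z\rangle$. Here the syzygies are graded by words, and none lies over a proper factor of $yz^jy$. The trivial syzygies give only twice the syzygy $\varepsilon_1z^jy-yz^j\varepsilon_1$, so infinitely many further generators are required. The single scheme $\varepsilon_1\ast y-y\ast\varepsilon_1$ provides them all.
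\end{example}

To compare the terms of all instances at once, we need a condition on the ordering.

\begin{definition}
The module ordering is \emph{automatic} if, given patterns $\mu,\nu$ with $t$ holes each, one can compute a finite automaton accepting $\{m_1\#\cdots\#m_t \mid \mu[\mm]\prec\nu[\mm]\}$.
\end{definition}

By complementation, the condition $\mu[\mm]=\nu[\mm]$ then defines a regular language too.

\begin{lemma}\label{lem:automatic}
Write $\lm(f_i)=v_iW_i$. Suppose that $\preceq$ compares module monomials $ua\varepsilon_ib$ by a finite sequence of keys, each of one of the following kinds:
\begin{enumerate}
\item the index $i$, or one of $u$, $uv_i$ in a computable ordering of $[X]$;
\item a weighted degree, with rational weights on the variables and the $\varepsilon_i$;
\item the length of $a$ or of $b$;
\item the word $ab$ or $aW_ib$, lexicographically from the left or from the right.
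\end{enumerate}
Then $\preceq$ is automatic.
\end{lemma}
\begin{proof}
Regular languages are effectively closed under Boolean operations, so we may treat each key separately. For the first two kinds, the comparison of $\mu[\mm]$ with $\nu[\mm]$ does not depend on $\mm$. For the third, the holes on a given side of $\varepsilon_i$ form nested sets for $\mu$ and $\nu$. The difference of the lengths is thus a constant plus or minus the total length of a fixed set of the $m_j$. For the fourth, both words have the form $a_0m_1a_1\cdots m_ta_t$, each with its own fixed $a_j$. An automaton reading $m_1\#\cdots\#m_t$ can compare them from the left while storing only the bounded piece by which one is ahead. Reversal handles comparison from the right.
\end{proof}

The lemma covers PoT, DoPoT, term-over-position and Schreyer orderings over degree-lexicographic orderings. It also applies when the monomial ordering is an elimination ordering given by weights.

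\section{Cover criterion}

\subsection{The criterion over commutative rings}

For a monomial $w$ and a module monomial $\sigma$, let
\[
C(w,\sigma)=\{\scf(q)\mid q\in\M(G\cup H),\ \sm(q)=\sigma,\ \lm(q)<w\}.
\]

\begin{definition}
An ambiguity $\fa$ is \emph{covered} by $(G,H)$ if $\SC(\fa)$ lies in the ideal of $R$ generated by $C(\LM(\fa),\SM(\fa))$.
\end{definition}

\begin{remark}\label{rem:covered}
Being covered is preserved under multiplication by monomials and under linear combinations of ambiguities with the same members. Moreover, $\fa$ is covered if $\SPol(\fa)$ is a linear combination of elements $q\in\M(G\cup H)$ with $\lm(q)<\LM(\fa)$ and $\sm(q)\preceq\SM(\fa)$. To see this, compare the coefficients of $\SM(\fa)$.
\end{remark}

The next lemma combines the minimality argument of~\cite{GVW16} with the lifting of relations between leading terms from~\cite{Mol88}.

\begin{lemma}\label{lem:lift}
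Assume that every $\varepsilon_i$ is reducible by $G\cup H$ and that every ambiguity $\fa$ with $\SM(\fa)\preceq\sigma$ is covered. Then every $p\in\IS$ with $\sm(p)\preceq\sigma$ has a standard representation.
\end{lemma}
\begin{proof}
By induction on $\sigma$, we may assume that $\sm(p)=\sigma$ and that all elements with smaller signature monomial have standard representations. Since $\sigma$ is a multiple of some $\varepsilon_i$, a linear combination of elements of $\M(G\cup H)$ with signature monomial $\sigma$ has the same signature as $p$. Applying the induction hypothesis to the difference, we obtain
\[
p=\sum c_iq_i\quad\text{with distinct } q_i\in\M(G\cup H),\ \sm(q_i)\preceq\sigma .
\]
Choose such an expression with $w=\max\lm(q_i)$ minimal, and suppose that $w>\lm(p)$. The summands with $\lm(q_i)=w$ then form an ambiguity $\fa$ with $\sigma'=\SM(\fa)\preceq\sigma$.

As $\fa$ is covered, there is a linear combination $Q$ of elements $q\in\M(G\cup H)$ with $\sm(q)=\sigma'$ and $\lm(q)<w$ such that $\sm(\SPol(\fa)-Q)\prec\sigma'$. This difference has leading monomial below $w$, and by induction it has a standard representation. Hence $\SPol(\fa)$ is a combination of multiples with leading monomial below $w$ and signature monomial at most $\sigma$. Substituting it into the expression for $p$ contradicts the choice of $w$.
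\end{proof}

\begin{theorem}\label{thm:cover}
Let $R$ be any commutative ring. The sets $G$ and $H$ are a signature Gröbner basis and a syzygy basis if and only if
\begin{enumerate}
\item every $\varepsilon_i$ is reducible by $G\cup H$, and
\item every ambiguity of $G$ is covered by $(G,H)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The conditions are sufficient by Lemmas~\ref{lem:lift} and~\ref{lem:standard}. Conversely, if $G$ and $H$ are bases, then $f_i^{[\varepsilon_i]}$ and all S-polynomials have standard representations. Comparing coefficients of $\varepsilon_i$ gives the first condition, and Remark~\ref{rem:covered} gives the second.
\end{proof}

A ring is \emph{arithmetical} if, in each localization at a maximal ideal, the ideals are totally ordered by inclusion. Principal ideal rings, Dedekind domains and von Neumann regular rings are arithmetical.

\begin{corollary}\label{cor:simple}
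If $R$ is arithmetical, the second condition of Theorem~\ref{thm:cover} may be restricted to simple ambiguities.
\end{corollary}
\begin{proof}
We show by induction on $\sigma=\SM(\fa)$ that every $\fa=(c_1,p_1;\dots;c_t,p_t)$ is covered. Let $w=\LM(\fa)$, let $C$ be the ideal generated by $C(w,\sigma)$, and let $J$ be the ideal generated by the $\lc(q)$ with $q\in\M(G)$, $\lm(q)=w$ and $\sm(q)\prec\sigma$. It suffices to find, for each maximal ideal $\mathfrak m$, an element outside $\mathfrak m$ that multiplies $\SC(\fa)$ into $C$.

Let $p_1,\dots,p_k$ be the members with signature monomial $\sigma$. Then $\sum_{i\leq k}c_i\lc(p_i)\in J$. In $R_{\mathfrak m}$, one of their signature coefficients, say $\scf(p_1)$, divides the others. So there are $e\notin\mathfrak m$ and $d_i\in R$ with $e\scf(p_i)=d_i\scf(p_1)$ for $i\leq k$. The element $ep_i-d_ip_1$ has signature monomial below $\sigma$, and thus a standard representation by induction and Lemma~\ref{lem:lift}. Therefore $e\lc(p_i)-d_i\lc(p_1)\in J$. With $c=\sum_{i\leq k}c_id_i$ we get
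\[
c\lc(p_1)\in J\qquad\text{and}\qquad c\scf(p_1)=e\SC(\fa).
\]
If $c\lc(p_1)=0$, the simple ambiguity $(c,p_1)$ shows that $e\SC(\fa)\in C$. Otherwise, a single generator $\lc(q)$ of $J$ divides $c\lc(p_1)$ in $R_{\mathfrak m}$. Then $(e'c,p_1;c',q)$ is a simple ambiguity for some $e'\notin\mathfrak m$ and $c'\in R$, and $e'e\SC(\fa)\in C$.
\end{proof}

\begin{remark}\label{rem:source}
Corollary~\ref{cor:simple} implies \cite[Thm.~5.3]{HV23}. Over a PID, an ambiguity with one member has coefficient $0$, and the other simple ambiguities are term multiples of the regular ambiguities of~\cite{HV23}. Hypotheses (3) and (4) of that theorem therefore already make $G$ and $H$ bases. Its completeness hypothesis (2) serves only to make them strong. Indeed, it implies that for any two multiples of $G$ with leading monomial $w$ and signature monomial at most $\sigma$, there is a third whose leading coefficient divides both of theirs. The same goes for the signature coefficients of two multiples of $H$ with equal signature monomial.
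\end{remark}

\subsection{Deciding the criterion}

\begin{theorem}\label{thm:decide}
Let $R$ be computable and let the module ordering be automatic. Given finite $G$ and $T$, one can decide whether all ambiguities of $G$ are covered by $(G,[T])$, and whether $(G,T)$ is a certificate.
\end{theorem}
\begin{proof}
The first condition of Theorem~\ref{thm:cover} is a finite test, so only the first claim needs proof. For $p\in\M(G)$ with $w=\lm(p)$ and $\sigma=\sm(p)$, put $C(p)=C(w,\sigma)$ and
\begin{align*}
U(p)={}&\{(\lc(q),\scf(q))\mid q\in\M(G),\ \lm(q)=w,\ \sm(q)=\sigma\}\\
&\cup\{(\lc(q),0)\mid q\in\M(G),\ \lm(q)=w,\ \sm(q)\prec\sigma\}.
\end{align*}
All ambiguities with $\LM=w$ and $\SM=\sigma$ are covered if and only if, whenever $(0,c)$ lies in the $R$-span of $U(p)$, the element $c$ lies in the ideal generated by $C(p)$. Given the two finite sets, this is decidable. Every ambiguity has the data $(w,\sigma)$ of one of its members. Furthermore, $U(p)$ and $C(p)$ are subsets of finite sets independent of $p$, because the signature coefficient of an instance is a sum of some of the coefficients of its scheme. It remains to determine which pairs $(U(p),C(p))$ occur.

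Write $p=uagb$ with $g\in G$. Let $D$ bound the exponents of the commutative variables in the leading and signature monomials of $G$ and in the patterns of $T$. If $x^{D+1}$ divides $u$, then every $q$ contributing to $U(p)$ or $C(p)$ is $x$ times a multiple. Replacing $u$ by $u/x$ then changes neither set. So only finitely many $u$ matter, and we fix $g$ and $u$.

Encode $p$ by the word $a\$b$. We claim that for each possible element, the set of words $a\$b$ for which it belongs to $U(p)$, respectively $C(p)$, is an effectively regular language. We use that replacing the separators in $m_1\#\cdots\#m_t$ by fixed words, and adding a fixed prefix and suffix, preserves regularity effectively.

\emph{Contributions to $U(p)$.} Let $g'\in G$, $\lm(g)=vW$ and $\lm(g')=v'W'$. Multiples $q$ of $g'$ with $\lm(q)=w$ exist only if $v'\mid uv$, and then they correspond to the occurrences of $W'$ in $aWb$. There are three cases:
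\begin{itemize}
\item the occurrence lies in $a$, so $a\$b=m_1W'm_2\$m_3$;
\item it lies in $b$, so $a\$b=m_1\$m_2W'm_3$;
\item $a\$b=m_1a_0\$b_0m_2$ with $|a_0|,|b_0|\leq|W'|$, and it lies at a given position in $a_0Wb_0$.
\end{itemize}
This gives finitely many shapes. For each of them, $\sm(q)=\mu[\mm]$ and $\sigma=\nu[\mm]$ with fixed patterns $\mu,\nu$. As the ordering is automatic, the conditions $\sm(q)\prec\sigma$ and $\sm(q)=\sigma$ define regular sets of words $a\$b$.

\emph{Contributions of $G$ to $C(p)$.} If a multiple $q$ of $g'\in G$ has $\sm(q)=\sigma$, then $p=m_1p_0m_2$ and $q=m_1q_0m_2$. Here $p_0=ua_0gb_0$, the words $a_0,b_0$ are no longer than the word part of $\sm(g')$, and $q_0$ is a multiple of $g'$ with $\sm(q_0)=\sm(p_0)$. We have $\lm(q)<w$ if and only if $\lm(q_0)<\lm(p_0)$. So $g'$ contributes on a finite union of languages $Y^*a_0\$b_0Y^*$.

\emph{Contributions of $T$ to $C(p)$.} Let $\gamma=\sum c_j\mu_j\in T$. The outcomes of all comparisons between the $\mu_j[\mm]$ split the tuples $\mm$ into finitely many regular classes. On each class, either $\gamma[\mm]=0$, or its signature is $c\,\mu_j[\mm]$ with $c$ and $j$ fixed. In the second case, the word parts of these signatures form a regular language $\mathcal L$. The class contributes $c$ exactly when the commutative part of $\mu_j$ divides that of $\sigma$ and the word part of $\sigma$ has a factor in $\mathcal L$. That word part arises from $a\$b$ by substituting a fixed word for $\$$, so the condition is regular.

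This proves the claim. Whether a given pair $(U,C)$ occurs is now the emptiness problem for a Boolean combination of regular languages.
\end{proof}

\section{Algorithm}\label{sec:algo}

\subsection{Description}

The algorithm proceeds in rounds, each of which treats finitely many ambiguities. For finite $G$, define $\amb_N(G)$ as follows. For each $p=uagb$ with $g\in G$ and $\deg(uab)\leq N$, list all $p_1,\dots,p_t\in\M(G)$ with $\lm(p_i)=\lm(p)$ and $\sm(p_i)\preceq\sm(p)$. Compute finitely many generators of the solutions of $\sum c_i\lc(p_i)=0$, and put the corresponding ambiguities into $\amb_N(G)$.

The trivial schemes are always used. Further schemes can be supplied through a computable sequence $(\tau_N)$, which may be zero. Since being a scheme is decidable, the sequence may also list all schemes.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{$f_1,\dots,f_r\in A$ and a computable sequence of schemes $\tau_1,\tau_2,\dots$}
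\KwOut{a certificate $(G,T)$, if the algorithm stops}
$G\leftarrow\{f_1^{[\varepsilon_1]},\dots,f_r^{[\varepsilon_r]}\}$; $T\leftarrow\emptyset$\;
\For{$N=1,2,\dots$}{
 add $\tau_N$ and the trivial schemes of all pairs in $G\times G$ to $T$\;
 \lIf{\textup{all ambiguities of $G$ are covered by $(G,[T])$}}{\Return $(G,T)$\label{line:test}}
 $\mathcal P\leftarrow\amb_N(G)$\;
 \For{$\fa\in\mathcal P$}{
  \If{\textup{$\fa$ is not covered by $(G,[T])$}}{
   $p\leftarrow$ result of sig-reducing $\SPol(\fa)$ by $G$ as long as possible\;
   add $p$ to $T$ if it is a syzygy, and to $G$ otherwise\;
  }
 }
}
\caption{Signature Gröbner basis with a stopping test}\label{algo}
\end{algorithm}

By Remark~\ref{rem:covered}, the ambiguity $\fa$ is covered once $p$ has been added. Although the reductions may use reducers with signature monomial $\SM(\fa)$, the signature monomial never drops. If it did, those reducers would already cover $\fa$.

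\subsection{Correctness \& Termination}

Let $G_\infty$ and $T_\infty$ be the unions of all values taken by $G$ and $T$. We need the leading term of a trivial syzygy. For $p=g^{[\beta]}$ and $p'=g'^{[\beta']}$ with $\sigma=\sm(p)m\lm(p')\succ\lm(p)m\sm(p')$, compatibility gives
\begin{equation}\label{eq:trivial}
\beta mg'-gm\beta'=\scf(p)\lc(p')\,\sigma+\text{smaller terms}.
\end{equation}
The reverse inequality leads to the symmetric formula, with a minus sign.

\begin{theorem}\label{thm:algo}
Let $R$ be computable and let the module ordering be automatic. Then Algorithm~\ref{algo} has the following properties.
\begin{enumerate}
\item $G_\infty$ is a signature Gröbner basis and $[T_\infty]$ is a syzygy basis.
\item $G_\infty$ is finite if and only if $\IS$ has a finite signature Gröbner basis.
\item If $(\tau_N)$ lists all schemes, the algorithm stops if and only if $\IS$ has a certificate.
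\item Suppose that $R$ is a domain and that there is a finite signature Gröbner basis whose trivial syzygies, together with finitely many other syzygies, form a syzygy basis. Then the algorithm stops for every sequence $(\tau_N)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Line~\ref{line:test} is effective by Theorem~\ref{thm:decide}. By Theorem~\ref{thm:cover}, the test succeeds exactly when $(G,T)$ is a certificate.

(1) We may assume that the algorithm runs forever. Let $\fa$ be an ambiguity of $G_\infty$, and $p$ a member with $\sm(p)=\SM(\fa)$. In a late enough round, all members lie in $\M(G)$ and $p$ is among the multiples used to define $\amb_N(G)$. After padding with zero coefficients, $\fa$ is a linear combination of the ambiguities attached to $p$. These are covered at the end of the round, and hence so is $\fa$. Theorem~\ref{thm:cover} applies.

(2) If a finite basis exists, then by (1) and Lemma~\ref{lem:finite} the set $G$ becomes a basis after finitely many rounds. From then on, every reduction ends in a syzygy. The converse follows from (1).

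(3) If $(G^*,T^*)$ is a certificate, then eventually $G$ is a basis and $T\supseteq T^*$. Conversely, the output is a certificate.

(4) Let $G^*$ be the given basis. Consider line~\ref{line:test} in a round so late that $G$ is a basis and all elements of $G^*$ have standard representations with respect to $(G,[T])$. Let $p,p'\in G^*$. The equality $\sm(p)m\lm(p')=\lm(p)m\sm(p')$ determines $|m|$, so it holds for only finitely many words $m$. For any other $m$, we claim that the trivial syzygy is reducible by $[T]$. By symmetry, we may assume that~\eqref{eq:trivial} applies, and its displayed term is nonzero because $R$ is a domain.

The coefficient $\scf(p)$ is a combination of coefficients $\scf(q)$ with $q\in\M(G\cup[T])$, $\sm(q)=\sm(p)$ and $\lm(q)\leq\lm(p)$. Likewise, $\lc(p')$ is a combination of coefficients $\lc(q')$ with $q'\in\M(G)$, $\lm(q')=\lm(p')$ and $\sm(q')\preceq\sm(p')$. If $q$ is a syzygy, then $qm\lm(p')$ has signature $\scf(q)\sigma$. Otherwise, the trivial syzygy of $q$ and $q'$ with middle word $m$ lies in $\M([T])$, and by~\eqref{eq:trivial} it has signature $\scf(q)\lc(q')\sigma$. This proves the claim.

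Thus all but finitely many elements of the given syzygy basis are reducible by $[T]$. By (1), the remaining ones become reducible after finitely many further rounds. Then $[T]$ is a syzygy basis and the test succeeds.
\end{proof}

Part (4) is the situation described in \cite[Sec.~6.3]{HV23}, in which the algorithm of that paper has found everything but still has an infinite queue.

\begin{remark}\label{rem:strong}
Let $R$ be a PID and $G$ a signature Gröbner basis. For $p\in\M(G)$, combine the multiples contributing to $U(p)$ into an element $p^*$ whose leading coefficient is the gcd of theirs. The elements $p^*$ form a strong basis. Moreover, $G$ itself is strong if and only if, in every $U(p)$, one first coordinate divides all the others. For finite $G$, the proof of Theorem~\ref{thm:decide} decides this. Once Algorithm~\ref{algo} has stopped, we can thus add the $p^*$ one by one and test after each step. By Lemma~\ref{lem:finite}, this finds a finite strong signature basis whenever there is one.
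\end{remark}

\subsection{Eliminating external ambiguities}

In two situations the trivial schemes take care of all external ambiguities. The second one is the setting of homogenization considered in \cite[Sec.~7.3]{HV23}.

\begin{corollary}\label{cor:terminate}
Assume one of the following:
\begin{enumerate}
\item[(a)] $X=\emptyset$ and $R$ is von Neumann regular;
\item[(b)] $R$ is a field, $X=\{h\}$, the $f_i$ are homogeneous, and of two monomials of equal degree the one with the lower power of $h$ is larger.
\end{enumerate}
Then line~\ref{line:test} only needs to test the simple ambiguities that are not external, and this is a finite test. For any compatible orderings, automatic or not, and any $(\tau_N)$, Algorithm~\ref{algo} stops if and only if $\IS$ has a finite signature Gröbner basis.
\end{corollary}
\begin{proof}
By Corollary~\ref{cor:simple}, only simple ambiguities matter. Those that are not external come from annihilators of leading coefficients and from overlaps or inclusions of leading words. They arise from a computable finite set by multiples and linear combinations.

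Suppose that this set is covered, and let $(c,p;c',p')$ be external with $\sm(p)\succ\sm(p')$. We claim that some multiple of an instance of a trivial scheme equals
\[
\pm\scf(p)\lc(p')\sm(p)+\text{smaller terms}.
\]
In case (a) this is~\eqref{eq:trivial}. In case (b) all polynomials $g$ in $G$ are homogeneous, so $h^j\mid\lm(g)$ implies $h^j\mid g$. The monomial $v$ of Example~\ref{ex:schemes} is then the gcd of the commutative parts of the two leading monomials, and the claim follows on dividing~\eqref{eq:trivial} by $v$.

Now let $l=\lc(p)$ and choose $d$ with $l=l^2d$. From $cl+c'\lc(p')=0$ we get
\[
c\scf(p)=c(1-ld)\scf(p)-c'd\,\scf(p)\lc(p').
\]
The first summand is $\SC$ of the covered ambiguity $(c(1-ld),p)$, and the claim handles the second. Hence $(c,p;c',p')$ is covered.

Automaticity was used in Theorem~\ref{thm:algo} only to carry out line~\ref{line:test}. If a finite basis exists, then $G$ becomes stationary by part (2), and the finitely many ambiguities to be tested are eventually covered.
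\end{proof}

\section{Limits of termination}\label{sec:limits}

We now show that case (a) of Corollary~\ref{cor:terminate} is the only one in which termination can be guaranteed for all inputs with a finite basis.

Call a compatible module ordering \emph{tame} if $\mu\prec\nu$ whenever the three inequalities $\ind(\mu)<\ind(\nu)$, $\deg(\overline\mu)<\deg(\overline\nu)$ and $\lm(\overline\mu)<\lm(\overline\nu)$ hold together. This includes every compatible ordering that first compares one of these quantities, such as PoT, DoPoT and Schreyer orderings. We fix a computable monomial ordering and a computable rule assigning a tame module ordering to each input $(f_1,\dots,f_r)$.

\begin{theorem}\label{thm:dichotomy}
Let $R$ be computable and $|Y|\geq2$. Consider the following properties of the input:
\begin{enumerate}
\item[(P1)] $f_1^{[\varepsilon_1]},\dots,f_r^{[\varepsilon_r]}$ form a signature Gröbner basis;
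\item[(P2)] $\IS$ has a finite signature Gröbner basis.
\end{enumerate}
If $X=\emptyset$ and $R$ is von Neumann regular, then \textup{(P1)} is decidable, \textup{(P2)} is semidecidable, and Algorithm~\ref{algo} finds a finite basis whenever there is one.

In every other case, \textup{(P1)} is $\Pi^0_1$-complete and \textup{(P2)} is $\Sigma^0_2$-complete. Moreover, no algorithm computes a finite basis from the input, even under the promise that one exists. These three statements also hold for classical Gröbner bases and, if $R$ is a domain, for strong bases of either kind.
\end{theorem}

Until the proof of the theorem, we assume that we are in the second case. If $X\neq\emptyset$, let $\pi\in X$, $\mathcal K=\emptyset$ and $\mathfrak p=0$. Otherwise, choose $\pi\in R\setminus\pi^2R$, let $\mathcal K$ be a finite set of nonzero generators of the annihilator of $\pi$, and let $\mathfrak p=(\pi,\mathcal K)$. If $1\in\mathfrak p$, multiplying by $\pi$ would give $\pi\in\pi^2R$. In both cases, therefore, $\mathfrak p$ is a proper ideal of $R$ and $\mathcal K$ generates the annihilator of $\lc(\pi)$.

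We shall build an ideal in which the external ambiguities of one generator, with leading term divisible by $\pi$, start a machine. The length of the middle word determines how long the machine runs.

\subsection{Simulating a counter machine}

A \emph{machine} consists of a finite set $S$ of states, a start state $s_0$, a subset of \emph{marked} states, multipliers $\lambda_s\in\{1,2,3,\frac12,\frac13\}$, and a partial map $\delta\colon S\times\{1,2,3,6\}\to S$. We require that $\delta(s,d)$ is defined only if $\lambda_sd\in\ZZ$, and $\delta(s_0,d)$ only if $d=1$. A step is
\[
(s,N)\mapsto\bigl(\delta(s,\gcd(N,6)),\ \lambda_sN\bigr).
\]
Let $\rho\in\mathbb N\cup\{\infty\}$ be the number of steps that enter a marked state in the run from $(s_0,1)$.

These are two-counter machines, with the counters stored as $N=2^i3^j$. By Minsky's theorem \cite[Ch.~14]{Min67}, they simulate Turing machines step by step. From an index of a recursively enumerable set, we can thus compute a machine which enumerates that set and enters a marked state once for each new element. Emptiness of such sets is $\Pi^0_1$-complete and finiteness is $\Sigma^0_2$-complete~\cite{Soa87}. Hence ``$\rho=0$'' is $\Pi^0_1$-hard and ``$\rho<\infty$'' is $\Sigma^0_2$-hard. Stopping after the first element shows that ``$\rho=0$'' remains undecidable under the promise $\rho\leq1$.

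Let $\Gamma$ be the alphabet consisting of $\sB,\sO,\sE,\sF,\sL$ and the \emph{heads} $\bot$ and $s^+,s^-$ for $s\in S$. We declare the following \emph{successors}:
\[
\sB:\ \sO;\qquad \sO:\ \sO,\sE,\text{all heads};\qquad \sE:\ \sE,\text{all heads};\qquad \text{heads},\sF,\sL:\ \sF,\sL .
\]
A nonempty word over $\Gamma$ is \emph{valid} if each letter after the first is a successor of the preceding one. Put $P=\sB\sO s_0^+$ and consider these rules, for all $s\in S$:
\[
\begin{array}{lrcll}
(0)&\sL&\to&P\\
(1)&s^+\sF^{31}&\to&\sE^{6\lambda_s}s^+\sF\\
(2)&s^+\sF^k\sL&\to&\sE^{\lambda_sk/5}\,\tilde s^-\sL&\text{if $k\in\{5,10,\dots,30\}$ and $\tilde s=\delta(s,\gcd(k,6))$ is defined,}\\
(3)&s^+\sF^k\sL&\to&\bot\sL&\text{for all other $0\leq k\leq30$,}\\
(4)&\sE s^-&\to&s^-\sF\\
(5)&\sO s^-&\to&\sO s^+&\text{if $s$ is unmarked,}\\
&\sO s^-&\to&\sO\sO s^+&\text{if $s$ is marked,}\\
(6)&\sE\bot&\to&\bot .
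\end{array}
\]
Give $\sB,\sO,\bot$ weight $1$, each $s^+$ weight $2$, $\sF$ weight $3$, $\sE$ and each $s^-$ weight $4$, and $\sL$ weight $5$. The following facts can be read off from the rules.
\begin{enumerate}
\item[(V1)] Every rule $l\to l'$ lowers the total weight $\wt$, and $l'$ has at most $20$ letters. For rule (2), the weight drops by at least $3k/5-2\geq1$.
\item[(V2)] If $V_1l'V_2$ is valid, then so is $V_1lV_2$, and their last letters have the same successors. For rule (0), $V_1$ must be empty. Here we use that $\sE$ and the heads have the same predecessors, while $\sB$ has none.
\item[(V3)] A valid word contains at most one head, and at most one occurrence of a left side of the rules (1)--(6). If there is such an occurrence, the word has no factor $\sO\bot$, and every $\sL$ lies to the right of the head. Applying the rule keeps an initial $\sB$, and keeps each $\sL$ together with everything to its right.
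\end{enumerate}

\begin{lemma}\label{lem:simulation}
For every $N\geq0$, the rules \textup{(1)--(6)} rewrite $P\sF^N\sL$ into a word $\sB\sO^{j(N)+1}\bot\sL$. The values of $j(N)$ are exactly the integers $j$ with $0\leq j\leq\rho$.
\end{lemma}
\begin{proof}
For $N=0$, rule (3) gives $j(0)=0$. Consider $\sB\sO^{j+1}s^+\sF^N\sL$ with $N=30t+k$ and $1\leq k\leq30$, and apply rule (1) $t$ times. If $5\mid N$ and $\tilde s=\delta(s,\gcd(N,6))$ is defined, the rules (2), (4) and (5) lead to $\sB\sO^{j'+1}\tilde s^+\sF^{\lambda_sN/5}\sL$, where $j'=j+1$ if $\tilde s$ is marked and $j'=j$ if not. Otherwise, the rules (3) and (6) lead to $\sB\sO^{j+1}\bot\sL$.

It follows that $j(N)=0$ if $\gcd(N,6)\neq1$. If $N=5^eN'$ with $\gcd(N',30)=1$, the rules carry out the first $e$ steps of the run from $(s_0,1)$, or the whole run if it is shorter. Then $j(N)$ counts those steps that enter a marked state.
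\end{proof}

\subsection{Encoding in two letters}

Fix distinct $y,z\in Y$. Number the letters $c\in\Gamma$ by $i_c\in\{0,\dots,|\Gamma|-1\}$, let $M=20(|\Gamma|+1)$, and define a monoid homomorphism $\phi$ by the \emph{code words}
\[
\phi(c)=y(yz)^{n_c}z,\qquad n_c=M\wt(c)+i_c .
\]
This is a standard overlap-free code. A code word contains $yy$ only at its start and $zz$ only at its end, so distinct occurrences of code words in any word are disjoint.

Write $w'\sqsubset w$ if the monomial $w'$ arises from $w$ by deleting at least one variable. This implies $\deg(w')<\deg(w)$, and $w'<w$ in every monomial ordering.

A word in $\Y$ is \emph{bad} if it can be written as $a\phi(c)b$ such that, for every successor $d$ of $c$, neither of $b$ and $\phi(d)$ is a prefix of the other. Otherwise it is \emph{good}. Let $\mathcal B$ be the finite set of bad words at most twice as long as the longest code word. A word is bad if and only if it has a factor in $\mathcal B$. Reading from the leftmost code word, we see that a word containing a code word is good if and only if it has the form
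\begin{equation}\label{eq:good}
a\,\phi(V)\,b,
\end{equation}
where $V$ is valid, $a$ contains no code word, and $b$ is a proper prefix of $\phi(d)$ for a successor $d$ of the last letter of $V$. The only code words occurring in such a word are those of $\phi(V)$.

\begin{lemma}\label{lem:encoding}
Let $W'$ arise from $W\in\Y$ by replacing a factor $\phi(l)$ by $\phi(l')$, for one of the rules \textup{(0)--(6)}. Then $W'\sqsubset W$. If $W'$ is good, then so is $W$, and their forms~\eqref{eq:good} are $W=a\phi(V)b$ and $W'=a\phi(V')b$, where the rule rewrites $V$ into $V'$. If, in addition, the rule is \textup{(0)}, it is applied to the first letter of $V$.
\end{lemma}
\begin{proof}
By (V1), summing over the letters of $l'$ and of $l$ gives
\[
n':=\sum_{c\text{ in }l'}(n_c+2)\leq M\wt(l')+20(|\Gamma|+1)\leq M\wt(l)\leq\sum_{c\text{ in }l}n_c .
\]
Hence $\phi(l')\sqsubset(yz)^{n'}\sqsubset\phi(l)$. The other claims follow from~\eqref{eq:good} and (V2).
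\end{proof}

\subsection{The ideal and its signature basis}

Let $f_1,\dots,f_r$ be the following polynomials, in this order:
\begin{enumerate}
\item[(G1)] the words in $\mathcal B$, the words $\phi(\sB\sO\bot\sL)$, $\phi(\sO\bot\sL\sF)$, $\phi(\sO\bot\sL\sL)$, and the terms $\kappa\phi(\sB)$ for $\kappa\in\mathcal K$;
\item[(G2)] the binomials $\phi(l)-\phi(l')$ for the rules (1)--(6);
\item[(G3)] $f_r=\pi\phi(\sL)-\phi(P)$.
\end{enumerate}
They can be computed from the machine. By Lemma~\ref{lem:encoding}, the first term of each binomial is its leading term and has the larger degree. Tameness therefore gives, for multiples $p$ of $f_i^{[\varepsilon_i]}$ and $q$ of $f_j^{[\varepsilon_j]}$,
\begin{equation}\label{eq:tame}
j<i\ \text{ and }\ \lm(q)\sqsubset\lm(p)\quad\Longrightarrow\quad\sm(q)\prec\sm(p).
\end{equation}

Put $Z_j=\phi(\sB\sO^{j+1}\bot\sL)$ and $\sigma_N=\max\bigl(\phi(\sL\sF^N)\varepsilon_r,\ \varepsilon_r\phi(\sF^N\sL)\bigr)$. By compatibility, $\sigma_N$ increases with $N$. We have
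\[
\phi(\sL\sF^N)f_r-f_r\phi(\sF^N\sL)=\phi(P\sF^N\sL)-\phi(\sL\sF^NP).
\]
The last word is bad, and by Lemma~\ref{lem:simulation} the generators (G2) reduce $\phi(P\sF^N\sL)$ to $Z_{j(N)}$. By~\eqref{eq:tame}, the word $Z_{j(N)}$ thus has a label with signature monomial $\sigma_N$. For each integer $1\leq j\leq\rho$, let $\zeta_j$ be such a label for the least $N$ with $j(N)=j$.

\begin{proposition}\label{prop:basis}
The set $G=\{f_i^{[\varepsilon_i]}\mid1\leq i\leq r\}\cup\{Z_j^{[\zeta_j]}\mid1\leq j\leq\rho\}$ is a signature Gröbner basis.
\end{proposition}
\begin{proof}
We apply Theorem~\ref{thm:cover} with $H$ the set of all nonzero syzygies. Let $\fa=(c_1,p_1;\dots;c_t,p_t)$ be an ambiguity with $\LM(\fa)=w=vW$ and $\SM(\fa)=\sigma$. Let $\mathcal N\subseteq A$ be the $R$-span of the polynomial parts of all $q\in\M(G)$ with $\lm(q)<w$ and $\sm(q)\preceq\sigma$.

The polynomial part of $\SPol(\fa)$ is $\sum c_i\tail(p_i)$, where $\tail$ denotes the polynomial part minus its leading term. If this sum lies in $\mathcal N$, then $\SPol(\fa)$ is a combination of such $q$ plus a syzygy with signature monomial at most $\sigma$, and $\fa$ is covered by Remark~\ref{rem:covered}. By symmetry it suffices to show that $c_1\tail(p_1)\in\mathcal N$.

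Terms have no tail, so let $p_1$ be a multiple of a generator of type (G2) or (G3). Then $\tail(p_1)=-uW'$, where $u\mid v$ and $W'$ is as in Lemma~\ref{lem:encoding}. By~\eqref{eq:tame}:
\begin{quote}
$(\dagger)$ $\mathcal N$ contains every multiple $q$ of a generator of earlier type than $p_1$ with $\lm(q)\sqsubset w$.
\end{quote}
In particular, we are done if $W'$ is bad. So assume that $W=a\phi(V)b$ and $W'=a\phi(V')b$ are good.

\emph{Case 1: $p_1$ has type \textup{(G2)}.} Here $u=v$. By (V3), every other member is a multiple of some $\kappa\phi(\sB)$ or of $f_r$. Since $c_1=-\sum_{i>1}c_i\lc(p_i)$, it suffices to show that $\lc(p_i)vW'\in\mathcal N$ for $i>1$.

If $p_i$ is a multiple of $\kappa\phi(\sB)$, then so is $\kappa vW'$ by (V3), and $(\dagger)$ applies. Now let $p_i=u_1a_1f_r^{[\varepsilon_r]}b_1$. By (V3) we have $W'=a_1'\phi(\sL)b_1$, and $a_1'<a_1$ because $W'<W$. The multiple $q=u_1a_1'f_r^{[\varepsilon_r]}b_1$ has leading term $\lc(p_i)vW'$, and $\sm(q)\prec\sm(p_i)$ by compatibility. So its polynomial part lies in $\mathcal N$. This $\sL$ is not the first letter of $V'$, so by Lemma~\ref{lem:encoding} the word in $\tail(q)$ is bad. Hence $\tail(q)\in\mathcal N$ by $(\dagger)$, and $\lc(p_i)vW'\in\mathcal N$.

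\emph{Case 2: $p_1$ has type \textup{(G3)}.} By Lemma~\ref{lem:encoding}, $p_1$ rewrites the first letter of $V$. So $V\in\sL\{\sF,\sL\}^*$, and all members are multiples of $f_r$.

If $t=1$, then $c_1\lc(\pi)=0$, so $c_1$ lies in the ideal generated by $\mathcal K$. As $W'$ contains $\phi(\sB)$, we get $c_1uW'\in\mathcal N$ from $(\dagger)$.

If $t\geq2$, then $V=\sL\sF^N\sL V_2$ for some $N$ and $V_2$. Let $j=j(N)$. By Lemma~\ref{lem:simulation} and $(\dagger)$,
\[
uW'\equiv uaZ_j\phi(V_2)b\pmod{\mathcal N},\qquad\text{and}\qquad uaZ_j\phi(V_2)b\sqsubset w .
\]
If $j=0$ or $V_2$ is nonempty, this monomial is a multiple of a word in (G1), and $(\dagger)$ applies. Otherwise $V=\sL\sF^N\sL$, there are exactly two members, and $\sigma=ua\sigma_Nb\succeq ua\sm(\zeta_j)b$. Hence $uaZ_jb\in\mathcal N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Sig-reducibility of a given element by a given finite set is decidable. So (P1) is always $\Pi^0_1$ and (P2) is always $\Sigma^0_2$, and the same holds for classical and for strong bases.

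Let $X=\emptyset$ and let $R$ be von Neumann regular. The claims about (P2) and the algorithm are Corollary~\ref{cor:terminate}. By Lemma~\ref{lem:finite}, (P1) holds if and only if the algorithm stops and every element of the basis it returns is sig-reducible by the input. Thus (P1) is also $\Sigma^0_1$, and hence decidable.

In the remaining cases, take $G$ from Proposition~\ref{prop:basis}. For any $j\geq1$, consider the elements of $G$, other than $Z_j$ itself, whose leading monomial divides $Z_j$. These are the $\kappa\phi(\sB)$ and, if $\pi\in R$, the generator $f_r$. Their leading coefficients lie in $\mathfrak p\neq R$, so they do not reduce $Z_j$, even when signatures are ignored. With Lemma~\ref{lem:finite} we conclude, for signature bases and classical bases alike:
\begin{itemize}
\item the generators form a basis if and only if $\rho=0$;
\item a finite basis exists if and only if $\rho<\infty$;
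\item $Z_1\in I$ if and only if $\rho\geq1$.
\end{itemize}
The first two statements give the hardness claims. For machines with $\rho\leq1$ a finite basis exists, and computing one would decide whether $Z_1\in I$, which is impossible. Finally, if $R$ is a domain, the only leading coefficients in $G$ are $1$ and $\lc(\pi)$, so $G$ is strong and the same conclusions hold.
\end{proof}

\section{Applications}

\subsection{Length bounds over the integers}

Computations in $\ZZ\Y$ are carried out up to a prescribed length~\cite{LMA23}. One would like a length beyond which no new basis element can appear.

\begin{corollary}
Fix a computable monomial ordering on $\ZZ\langle y,z\rangle$. There is no computable function $B$ such that a finite set $F$ is a strong Gröbner basis as soon as all its S- and G-polynomials arising from words of length at most $B(F)$ reduce to zero. In particular, the bound $3d-1$, where $d$ is the largest degree in $F$, is not sufficient.
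\end{corollary}
\begin{proof}
These finitely many polynomials lie in the ideal, so they do reduce to zero if $F$ is a strong basis. Such a function would therefore decide the strong Gröbner property, contrary to Theorem~\ref{thm:dichotomy}.
\end{proof}

\subsection{Finitely described syzygies}

Hofstadler and Verron~\cite{HV22} conjectured that, over a field, a finite Gröbner basis and a finite description of the syzygy module together imply the existence of a finite signature basis. We take a finite description to mean a syzygy basis formed by finitely many syzygies and the trivial syzygies of a finite set. In this sense the conjecture fails, so the finiteness of $G$ in a certificate does not follow from that of $T$.

\begin{proposition}
Let $K$ be a field, and order $K\langle a,b,c\rangle$ degree-lexicographically with $b>c$. Use the DoPoT ordering that compares $v\varepsilon_iw$ by $\deg(vf_iw)$, then $i$, then $vw$, then $|v|$. Let
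\[
(f_1,\dots,f_6)=(aa,\ ba,\ ca,\ bc-cb,\ ab,\ b).
\]
Then the $f_i$ form a Gröbner basis, and their trivial syzygies together with finitely many others form a syzygy basis. But $\IS$ has no finite signature Gröbner basis.
\end{proposition}
\begin{proof}
The first claim holds because $I=(aa,ca,b)$. Let $I_i=(f_1,\dots,f_i)$. By homogeneity it suffices to consider homogeneous syzygies. One whose signature has index $i$ involves only $\varepsilon_1,\dots,\varepsilon_i$.

Among $f_1,\dots,f_4$, the only overlap with a nonzero S-polynomial is $f_4a-bf_3=-cf_2$. Each overlap is thus covered by a syzygy. By the test of Corollary~\ref{cor:terminate}, these four polynomials form a Gröbner basis of $I_4$, and their syzygies have a basis of the required form.

Let $i\in\{5,6\}$. Each of $a\varepsilon_i$, $b\varepsilon_i$, $c\varepsilon_i$, $\varepsilon_ia$ is the signature of a syzygy. For $b\varepsilon_6$ and $c\varepsilon_6$, take $b\varepsilon_6-\varepsilon_6b$ and $c\varepsilon_6-\varepsilon_6c+\varepsilon_4$. In the other cases, the image lies in $I_{i-1}$. The trivial syzygies have the signatures $\varepsilon_im\lm(f_j)$ for $j\leq4$. The only monomials of index $i$ divisible by none of these are the $\varepsilon_ic^jb^k$. Their images are linearly independent modulo $I_{i-1}$. For $i=5$ they reduce to the irreducible words $ac^jb^{k+1}$, and for $i=6$ we use the map to $K[b,c]$ with $a\mapsto0$. So no $\varepsilon_ic^jb^k$ is the signature monomial of a syzygy, since reducing the other terms of that syzygy would produce a dependence. This proves the second claim.

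Finally, $ac^jb\equiv f_5c^j$ modulo $I_4$, so $ac^jb$ has a homogeneous label involving only $\varepsilon_1,\dots,\varepsilon_5$. Suppose that $g$ sig-reduces it. Then $\sm(g)$ has the same degree as $\lm(g)$ and index at most $5$. Taking the components of top degree shows that $\lm(g)$ is a leading monomial of $I_5$. No proper factor of $ac^jb$ is such a monomial. For $ac^k$ and $c^k$, this follows by setting $b=0$. For $c^kb$, it follows from the map to $K[b,c]$, because $c^kb$ is the least word with its image. Hence $\lm(g)=ac^jb$, and a signature basis needs a different element for every $j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber78} G.~M. Bergman. The diamond lemma for ring theory. \emph{Adv. Math.} 29 (1978), 178--218.

\bibitem{Buc65} B.~Buchberger. \emph{Ein Algorithmus zum Auffinden der Basiselemente des Restklassenringes nach einem nulldimensionalen Polynomideal}. PhD thesis, University of Innsbruck, 1965.

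\bibitem{Fau02} J.-C. Faugère. A new efficient algorithm for computing Gröbner bases without reduction to zero ($F_5$). In \emph{Proc. ISSAC 2002}, 75--83.

\bibitem{FV20} M.~Francis and T.~Verron. A signature-based algorithm for computing Gröbner bases over principal ideal domains. \emph{Math. Comput. Sci.} 14 (2020). arXiv:1802.01388.

\bibitem{FV21} M.~Francis and T.~Verron. On two signature variants of Buchberger's algorithm over principal ideal domains. In \emph{Proc. ISSAC 2021}, 139--146.

\bibitem{GVW16} S.~Gao, F.~Volny IV, and M.~Wang. A new framework for computing Gröbner bases. \emph{Math. Comp.} 85 (2016), 449--465.

\bibitem{HL26} C.~Hofstadler and V.~Levandovskyy. Modular algorithms for computing Gröbner bases in free algebras. \emph{J. Symbolic Comput.} 137 (2026), 102581.

\bibitem{HV22} C.~Hofstadler and T.~Verron. Signature Gröbner bases, bases of syzygies and cofactor reconstruction in the free algebra. \emph{J. Symbolic Comput.} 113 (2022), 211--241.

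\bibitem{HV23} C.~Hofstadler and T.~Verron. Signature Gröbner bases in free algebras over rings. In \emph{Proc. ISSAC 2023}. arXiv:2302.06483.

\bibitem{LMA23} V.~Levandovskyy, T.~Metzlaff, and K.~Abou Zeid. Computing free non-commutative Gröbner bases over $\ZZ$ with \textsc{Singular:Letterplace}. \emph{J. Symbolic Comput.} 115 (2023), 201--222.

\bibitem{Loh98} M.~Lohrey. On the confluence of trace rewriting systems. In \emph{Proc. FSTTCS 1998}, Lecture Notes in Comput. Sci. 1530, Springer.

\bibitem{MZ98} A.~A. Mikhalev and A.~A. Zolotykh. Standard Gröbner-Shirshov bases of free algebras over rings. I. Free associative algebras. \emph{Internat. J. Algebra Comput.} 8 (1998), 689--726.

\bibitem{Min67} M.~L. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{Mol88} H.~M. Möller. On the construction of Gröbner bases using syzygies. \emph{J. Symbolic Comput.} 6 (1988), 345--359.

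\bibitem{Mor94} T.~Mora. An introduction to commutative and noncommutative Gröbner bases. \emph{Theoret. Comput. Sci.} 134 (1994), 131--173.

\bibitem{NO88} P.~Narendran and F.~Otto. Preperfectness is undecidable for Thue systems containing only length-reducing rules and a single commutation rule. \emph{Inform. Process. Lett.} 29 (1988), 125--130.

\bibitem{Pri96} F.~L. Pritchard. The ideal membership problem in non-commutative polynomial rings. \emph{J. Symbolic Comput.} 22 (1996), 27--48.

\bibitem{Soa87} R.~I. Soare. \emph{Recursively Enumerable Sets and Degrees}. Springer, 1987.

\end{thebibliography}

\end{document}
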